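# Overlapping coalition games of bounded treewidth: larger coalitions, non-local arbitration, and core existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zick, Chalkiadakis, Elkind and Markakis showed that stability in overlapping coalition formation games can be verified in pseudopolynomial time on interaction graphs of bounded treewidth. They assumed that coalitions have at most two members and that arbitration is local. We extend their theorem to larger coalitions and to the non-local sensitive arbitrator, with exponents that are optimal up to constant factors under the Exponential Time Hypothesis (ETH). For pairwise games, we also determine the complexity of deciding whether a stable outcome exists, for all four standard arbitrators and every fixed treewidth. The sensitive core is always nonempty on forests, but its nonemptiness is NP-complete at treewidth two. For the refined and optimistic cores, nonemptiness is NP-complete already on paths. Both hardness results hold with all weights and values bounded by an absolute constant.

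## 1. The model

We use the discrete overlapping coalition formation (OCF) games of [1], which are based on [2, 3].

There are agents $N=\{1,\dots,n\}$ with positive integer weights $W_i\le W$, and an interaction graph $\Gamma$ on $N$. A *coalition* is a nonzero integer vector $c$ with $0\le c_i\le W_i$ whose support is connected in $\Gamma$. In a *$k$-OCF game*, coalitions have at most $k$ members.

The value function $v\ge0$ is given by the list $\mathcal L$ of coalitions of positive value, together with their rational values. Every unlisted vector has value $0$. For a $k$-OCF game given by an oracle, the list can be generated with at most $(nW+1)^k$ queries. We write $|I|$ for the length of the whole input.

A *structure* is a multiset $\Pi$ of coalitions with $\sum_{c\in\Pi}c_i\le W_i$ for all $i$. It is *optimal* if it maximizes $v(\Pi)=\sum_{c\in\Pi}v(c)$. A *division* $x$ splits the value of each $c\in\Pi$ into nonnegative shares $x_i(c)$ among the members of $c$. The pair $(\Pi,x)$ is an *outcome*. Put $p_i=\sum_c x_i(c)$ and $p(S)=\sum_{i\in S}p_i$.

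A set $S\subseteq N$ *deviates* as follows. It dissolves the coalitions contained in $S$. From each *mixed* coalition $c$, meaning one that meets both $S$ and $N\setminus S$, it withdraws an integer vector $0\le d_c\le c$ supported on $S$. It then forms a new structure from all its free resources. Its *revenue* is the value of this structure plus a payment $\alpha_c$ from each mixed coalition. The four standard *arbitrators* set these payments as follows.

- **Conservative:** $\alpha_c=0$.
- **Sensitive:** an agent outside $S$ is *hurt* if it belongs to a mixed coalition $c'$ with $d_{c'}\ne0$. Then $\alpha_c=\sum_{i\in S}x_i(c)$ if $c$ has no hurt member, and $\alpha_c=0$ otherwise.
- **Refined:** $\alpha_c=\sum_{i\in S}x_i(c)$ if $d_c=0$, and $\alpha_c=0$ otherwise.
- **Optimistic:** $\alpha_c=\max\{0,\ v(c-d_c)-\sum_{i\notin S}x_i(c)\}$.

An arbitrator is *local* if $\alpha_c$ is a polynomial-time computable function of $c$, $x(c)$, $d_c$ and $S\cap\operatorname{supp}c$. This is the form of locality used by the algorithms of [1]. The sensitive arbitrator is not local, and the other three are.

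The *excess* of a deviation is its revenue minus $p(S)$. An outcome is *stable*, or *in the core*, if no deviation has positive excess. The payments above weakly increase down the list, so

$$\text{optimistic core}\subseteq\text{refined core}\subseteq\text{sensitive core}\subseteq\text{conservative core}.$$

For these arbitrators, stability implies individual rationality. Taking $S=N$ shows that it also implies optimality of $\Pi$.

We consider five problems.

- **OptVal:** find an optimal structure and its value.
- **ArbVal:** given an outcome and $S$, find the largest revenue of $S$.
- **CheckCore:** decide whether a given outcome is stable.
- **IsStable:** given $\Pi$, find a stable division or report that none exists.
- **CoreExists:** decide whether the game has a stable outcome.

## 2. Previous results and new results

### Previous results

The best algorithms we know of for this model are those of Zick, Chalkiadakis, Elkind and Markakis [1]. Our comparisons and numbering refer to the arXiv text.

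For 2-OCF games of treewidth $t$ and local arbitrators, they solve OptVal, ArbVal and CheckCore in time polynomial in $n$ and $W^{t+1}$ (Theorems 6.1–6.3). They solve IsStable on trees for the three standard local arbitrators using a separation oracle (Corollary 5.4). That argument extends to bounded treewidth. They also show that OptVal is NP-hard if the weights, the coalition sizes or the graph are unrestricted.

Zick, Markakis and Elkind [3, 4] reduce nonemptiness of the conservative core to that of a classical core. On forests, that classical core is nonempty by Demange's theorem [5].

Three questions remain.

1. Are coalitions with three or more members tractable?
2. Is the sensitive arbitrator tractable? The authors of [1] expect that it "would severely hinder poly-time computability", and they ask for results comparing it with the refined arbitrator.
3. Is CoreExists tractable? This is the fourth problem posed in [1]. The introduction there announces a polynomial algorithm on trees, but the proof treats only a prescribed structure $\Pi$.

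Hardness of stability is known in other models, such as trading networks [6] and hedonic games of low treewidth [7]. Those results concern different stability notions.

### New results

Call a coalition *wide* if its support is not a clique of $\Gamma$. Define

$$\mu=\max\{\lfloor W_i/c_i\rfloor : c\text{ is a wide coalition in }\mathcal L\text{ or in the input structure},\ c_i>0\},$$

with $\mu=0$ if there is no such coalition. Always $\mu\le W$.

**Theorem 1.** Let $\Gamma$ have treewidth at most $t$, where $t\ge1$. Coalition sizes are unrestricted. For each of the four standard arbitrators, OptVal, ArbVal, CheckCore and IsStable can be solved in time

$$T=(W+1)^{O(t)}\,|I|^{O(1+t\mu)}.$$

Within this time one can also construct a linear system whose projection is the set of stable divisions of a given structure, and solve CoreExists for the conservative arbitrator. For a $k$-OCF game and an arbitrary local arbitrator, ArbVal and CheckCore can be solved in time $T\cdot(W+1)^{O(kt\mu)}$.

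In a 2-OCF game $\mu=0$, so Theorem 1 contains Theorems 6.1–6.3 of [1]. It gives the same bound for the sensitive arbitrator and for coalitions supported on arbitrary cliques. It also gives polynomial time for all $k$-OCF games when $k$, $W$ and $t$ are fixed.

**Theorem 2.** For 2-OCF games with weights written in unary, CoreExists has the following complexity.

| Arbitrator | Forests | Treewidth at most $t$, for any fixed $t\ge2$ |
|---|---|---|
| Conservative | always yes | polynomial time |
| Sensitive | **always yes** | **NP-complete** |
| Refined | **NP-complete, even on paths** | **NP-complete** |
| Optimistic | **NP-complete, even on paths** | **NP-complete** |

On a forest, every optimal structure has a division in the sensitive core, computable in polynomial time. All the hardness results hold when the weights and values are integers bounded by an absolute constant.

The first row follows from the earlier work above. The bold entries are new. In particular, the announcement about core nonemptiness in [1] fails for the refined and optimistic cores unless P = NP. On trees, the non-local sensitive arbitrator is easier than the local refined one, which is the reverse of the separation anticipated in [1].

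**Theorem 3.** Fix any standard arbitrator and any of OptVal, ArbVal, CheckCore and IsStable. Let $f$ be any computable function.

- **(a)** Under ETH, no algorithm for 2-OCF games runs in time $f(t)(W+|I|)^{o(t)}$.
- **(b)** Let $\mathcal H$ be a recursively enumerable graph class of unbounded treewidth. Unless FPT = W[1], no algorithm for 2-OCF games with $\Gamma\in\mathcal H$ runs in time polynomial in $W$ and $|I|$.
- **(c)** Unless P = NP, no algorithm for 3-OCF games on stars runs in time polynomial in $W$ and $|I|$.
- **(d)** Under ETH, no algorithm for unrestricted coalition sizes runs in time $f(t,W)|I|^{o(tW)}$. This remains true if $t$ is fixed to any value at least 1, or if $W$ is fixed to any value at least 2.

Thus both exponents in Theorem 1 have the right order, and bounded treewidth cannot be replaced by a weaker condition on the graph class.

## 3. Proof of Theorem 1

Fix an outcome $(\Pi,x)$. Call the coalitions of $\Pi$ *old*. We treat repeated old coalitions as distinct objects, and we distinguish them from the entries of $\mathcal L$.

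The proof has two ingredients. A label on each agent makes the sensitive arbitrator checkable one member at a time. In addition, each agent carries a record of its wide coalitions, whose consistency can be checked along the edges of $\Gamma$.

### Deviations as configurations

Each agent receives a label $\ell_i\in\{\mathsf{dev},\mathsf{calm},\mathsf{hurt}\}$. Each old coalition $c$ has a list of *options*. An option $o$ consists of:

- a load vector $r^o\le c$, the resources left in $c$;
- a constant $\beta^o$;
- a term $\beta^o(i,\ell)$ for each member $i$ and each label $\ell$.

An option may also forbid certain labels at certain members. Unspecified constants and terms are zero.

The option *drop* has load $0$. The option *idle* has load $c$. The option *keep* has load $c$ and $\beta(i,\mathsf{dev})=x_i(c)$. The option lists are as follows.

- **Conservative:** drop.
- **Refined:** drop and keep.
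- **Sensitive:** idle; drop, with $\mathsf{calm}$ forbidden at all members; and keep, with $\mathsf{hurt}$ forbidden at all members.
- **Optimistic:** drop, and one option for each listed $a\le c$, with load $a$ and constant $v(a)$. In this option, a member with $a_i<c_i$ must have label $\mathsf{dev}$, and $\beta(i,\ell)=-x_i(c)$ for $\ell\ne\mathsf{dev}$.
- **General local:** one option for each $U\subseteq\operatorname{supp}c$ and each withdrawal $d\le c$ supported on $U$. It has load $c-d$ and requires that exactly the members in $U$ have label $\mathsf{dev}$. Its constant is the corresponding $\alpha_c$ if $\emptyset\ne U\ne\operatorname{supp}c$, and $0$ otherwise.

A standard arbitrator has at most $|\mathcal L|+3$ options per coalition. A general local arbitrator has at most $(W+2)^{|\operatorname{supp}c|}$.

A *configuration* consists of labels, an option $o(c)$ for each old coalition, and a multiplicity $n_a\in\{0,\dots,W\}$ for each $a\in\mathcal L$. It must satisfy three conditions:

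1. No chosen option forbids the label of a member.
2. If $n_a>0$, all members of $a$ have label $\mathsf{dev}$.
3. For every $i$, we have $\sum_c r_i^{o(c)}+\sum_a n_aa_i\le W_i$.

Its *score* is

$$\sum_a n_av(a)+\sum_{c\in\Pi}\Big(\beta^{o(c)}+\sum_{i\in\operatorname{supp}c}\beta^{o(c)}(i,\ell_i)\Big)-\sum_{i:\ell_i=\mathsf{dev}}p_i.\tag{1}$$

**Lemma 4.** For each $S$, the maximum score of a configuration in which exactly the agents of $S$ have label $\mathsf{dev}$ equals the maximum excess of $S$.

*Proof.* The multiplicities describe the new structure formed by $S$.

An old coalition disjoint from $S$ always has a permitted option, and each permitted option scores zero. For an old coalition contained in $S$, an option with load and score zero is permitted. Any other option scores at most the value of a new coalition using the same load. It remains to consider mixed coalitions.

For the local arbitrators, a permitted option describes a withdrawal and scores at most its payment. Conversely, each withdrawal either has an option with the same payment and load, or pays zero and is dominated by drop.

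Now take a deviation under the sensitive arbitrator. Label the hurt outsiders $\mathsf{hurt}$ and the other outsiders $\mathsf{calm}$. Choose drop for the changed mixed coalitions, keep for those without hurt members, and idle for the rest. These options are permitted, give the same payments, and free at least as many resources.

Conversely, given a configuration, let $S$ withdraw all its resources from the dropped mixed coalitions and nothing from the others. Every outsider who is actually hurt has label $\mathsf{hurt}$. Hence every kept mixed coalition pays $S$ its old share. All other payments are nonnegative, so the excess is at least the score. ∎

### The dynamic program

Compute a rooted tree decomposition of width $O(t)$ in time $2^{O(t)}\operatorname{poly}(n)$ [8, Chapter 7]. Write $X_u$ for the bag at node $u$. Every clique lies in a bag. By duplicating bags, we can arrange that:

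- each node has at most two children;
- each listed or old coalition that is not wide has a *home* node whose bag contains its support;
- each node is the home of at most one coalition.

The number of nodes is polynomial in $|I|$.

A *choice* for a coalition means its multiplicity or its option, as appropriate. A *record* for agent $i$ specifies choices for all wide coalitions containing $i$, with total load on $i$ at most $W_i$.

By the definition of $\mu$, the multiplicities in a record sum to at most $\mu$, and $i$ belongs to at most $\mu$ wide old coalitions. There are therefore $|I|^{O(\mu)}$ records for a standard arbitrator. For a general local arbitrator there is an additional factor of at most $(W+2)^{k\mu}$.

A *state* at $u$ gives each $i\in X_u$ a label, a record and a counter $z_i\in\{0,\dots,W_i\}$. It also gives a choice for the coalition whose home is $u$, if there is one. We require that:

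- the records of agents in $X_u$ agree on every wide coalition that they share;
- the choices in the record of $i$, and the home choice, respect conditions 1 and 2 at $i$;
- $z_i$ plus the load on $i$ in its record is at most $W_i$.

A state at $u$ and states at its children are *compatible* if two conditions hold. First, labels and records agree on common agents. Second, for each $i\in X_u$, the counter $z_i$ equals the load of the home choice on $i$ plus the counters of $i$ at those children whose bags contain $i$. At a leaf, the latter sum is empty.

Compatible assignments of states to all nodes correspond exactly to configurations. To see this, note that the bags containing $i$ form a subtree, so $i$ has a single label and a single record. Adjacent agents share a bag, so their records agree. Since supports are connected, all members of a wide coalition make the same choice for it. At the highest bag containing $i$, the counter is the total load on $i$ from coalitions that are not wide, so condition 3 is enforced there. Conversely, every configuration defines compatible states.

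Distribute the terms of (1) among the nodes as follows.

- All terms of a coalition that is not wide go to its home.
- The term $-p_i$, and the terms $\beta^o(i,\ell_i)$ of wide coalitions, go to the highest bag containing $i$.
- The term $n_av(a)$ or $\beta^o$ of a wide coalition goes to the highest bag containing its least-numbered member.

The total assigned to $u$ is a function $g_u(\theta)$ of its state $\theta$. Define

$$F_u(\theta)=g_u(\theta)+\max\sum_{w\text{ child of }u}F_w(\theta_w),\tag{2}$$

where the maximum is over compatible tuples of child states, and is $-\infty$ if there are none. The largest root entry is the maximum score.

Each node has $(W+1)^{O(t)}|I|^{O(1+t\mu)}$ states and at most two children. Thus (2) can be evaluated in time $T$. For a general local arbitrator, a home coalition has at most $(W+2)^{t+1}$ options, and the records contribute the stated extra factor.

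By Lemma 4, this solves CheckCore. Fixing the set of agents labelled $\mathsf{dev}$ solves ArbVal. Taking $\Pi=\emptyset$ and $S=N$, and backtracking, solves OptVal.

### Stable divisions

We use the standard passage from a dynamic program to a linear program (compare [9]). For the four standard arbitrators, states and compatibility do not depend on $x$, and each $g_u(\theta)$ is affine in $x$. Delete the states with $F_u(\theta)=-\infty$. This set also does not depend on $x$.

Introduce a variable $\xi_{u,\theta}$ for each remaining state. Impose the linear conditions saying that $x$ is a division, together with

$$\xi_{u,\theta}\ge g_u(\theta)+\sum_w\xi_{w,\theta_w}\quad\text{for every compatible tuple},\qquad \xi_{\mathrm{root},\theta}\le0\quad\text{for every }\theta.$$

By induction, every solution has $\xi\ge F$, so its division $x$ is stable. If $x$ is stable, then $\xi=F$ is a solution. Linear programming now solves IsStable.

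### The conservative core

For completeness, we include the argument behind the characterization in [3, 4]. Let $\operatorname{opt}(S)$ be the maximum value of a structure on $S$. Conservative stability means that $p(S)\ge\operatorname{opt}(S)$ for all $S$.

Suppose that $p$ comes from a stable outcome, and let $\Pi'$ be any optimal structure. If the coalitions of a subcollection $Q\subseteq\Pi'$ have combined support $S$, then $v(Q)\le\operatorname{opt}(S)\le p(S)$. Also $v(\Pi')=p(N)$. By max-flow/min-cut, the values of the coalitions of $\Pi'$ can be divided among their members so that each $i$ receives $p_i$.

It therefore suffices to run IsStable on one optimal structure. This proves Theorem 1. ∎

## 4. The sensitive core on forests

We adapt Demange's hierarchical payoff vector [5], and show that it also withstands deviations that retain agreements with outsiders.

Let $\Pi$ be an optimal structure of a 2-OCF game on a forest. Root each tree. For an agent $b$, define:

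- $T_b$, the set consisting of $b$ and its descendants;
- $I_b$, the total value of the coalitions of $\Pi$ contained in $T_b$;
- $E_b$, the total value of the coalitions on the edge from $b$ to its parent, with $E_b=0$ at a root;
- $\eta_b=\operatorname{opt}(T_b)-I_b$.

Clearly $\eta_b\ge0$. Also $\eta_b\le E_b$, since otherwise we could improve $\Pi$ by replacing all coalitions meeting $T_b$ with an optimal structure on $T_b$.

Divide the coalitions on the parent edge of $b$ so that $b$ receives $\eta_b$ in total and its parent receives $E_b-\eta_b$. Then

$$p(T_b)=\operatorname{opt}(T_b)\quad\text{for every }b.\tag{3}$$

By Theorem 1, this division is computable in polynomial time. We show that it is stable.

It suffices to consider connected sets $S$. Indeed, each old coalition meets at most one component of $S$, and each new coalition lies within one. If a component performs its part of the deviation alone, the set of hurt outsiders can only shrink, so its payments do not decrease.

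Let $S$ be connected, with highest vertex $a$. Call an edge leaving $S$ *intact* if nothing is withdrawn from any coalition on it. Each outsider has at most one neighbour in $S$. Thus intact edges pay $S$ its old share, and the other edges pay nothing.

Write $T_a\setminus S$ as a disjoint union of subtrees $T_b$, $b\in J$, whose parents lie in $S$. Let $J_0\subseteq J$ consist of those $b$ whose parent edge is intact. Form a structure $Q$ on $T_a$ from:

- the new coalitions of $S$, whose total value we call $V$;
- for each $b\in J_0$, the old coalitions inside $T_b$ and on its parent edge;
- for each $b\in J\setminus J_0$, an optimal structure on $T_b$.

Then

$$v(Q)=V+\sum_{b\in J_0}(E_b-\eta_b)+\sum_{b\in J}\operatorname{opt}(T_b).$$

By (3), $p(S)=\operatorname{opt}(T_a)-\sum_{b\in J}\operatorname{opt}(T_b)$.

If $a$ has no intact parent edge, the excess is therefore $v(Q)-\operatorname{opt}(T_a)\le0$.

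If it has one, the excess is $v(Q)+\eta_a-\operatorname{opt}(T_a)=v(Q)-I_a$. In this case $Q$ can replace the old coalitions inside $T_a$ without disturbing any other coalition. Optimality of $\Pi$ gives $v(Q)\le I_a$.

So the outcome lies in the sensitive core, and hence also in the conservative core. ∎

## 5. Encoding contract networks as games

Our reductions use an intermediate model resembling the trading networks of [10].

A *contract network* is a loopless multigraph whose vertices are agents and whose edges are *contracts*. Each agent $i$ has a family of *bundles*. A bundle $K$ is a set of contracts incident with $i$, and it has a value $f_i(K)\in\{-1,0,1\}$.

Let $\Delta\ge1$ bound the degrees and let $\delta\ge1$ bound the bundle sizes. Put

$$\rho=\delta\Delta^\delta+1,\qquad W=4(\delta+1)\rho^\delta+1.$$

Number the contracts at each agent from 1. If $e$ is the $j$-th contract at $i$, define its size at $i$ to be

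$$s_i(e)=2\Big(\rho^\delta+\sum_{l=1}^{\delta}j^l\rho^{l-1}\Big).$$

Write $s_i(K)=\sum_{e\in K}s_i(e)$. Given an integer $M\ge2$, construct a 2-OCF game in which every agent has weight $W$ and the listed coalitions are the following.

- For each contract $e$ between $i$ and $j$, there is a *contract coalition* with contributions $s_i(e)$ and $s_j(e)$. Its value is $M(s_i(e)+s_j(e))$.
- For each bundle $K$ of $i$, there is a *solo coalition* with contribution $W-s_i(K)$. Its value is $M(W-s_i(K))+f_i(K)$.

For a structure $Q$ of listed coalitions, let $\lambda_i$ be the weight used by $i$. Call $i$ *full* if $\lambda_i=W$.

**Lemma 5.** The listed vectors are distinct, and the following hold.

1. Each agent has at most one solo coalition in $Q$.
2. A full agent has exactly one solo coalition, say for the bundle $K$. Its contract coalitions in $Q$ are exactly those of $K$, once each. We then say that it *holds* $K$.
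3. If exactly one member of a contract coalition reduces its contribution, the resulting vector has value zero.

*Proof.* Consider a multiset of at most $\delta$ contracts at $i$. Adding their half-sizes in base $\rho$ produces no carries. The total size is therefore less than $2(\delta+1)\rho^\delta<W/2$. Its digits determine the number of contracts and the first $\delta$ power sums of their indices. By Newton's identities, these determine the multiset.

A multiset of more than $\delta$ contracts has total size at least $2(\delta+1)\rho^\delta$. Hence each bundle $K$ is the only multiset of contracts at $i$ with total size $s_i(K)$.

Every solo contribution exceeds $W/2$, which proves statement 1. Contract sizes are even and $W$ is odd, so a full agent has a solo coalition. Uniqueness of the multiset then gives statement 2.

Finally, a contribution $s_i(e)$ identifies $e$ and is too small to be a solo contribution. This gives statement 3 and completes the proof of distinctness. ∎

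Let $\varphi_i=f_i(K)$ if $i$ has the solo coalition for $K$ in $Q$, and let $\varphi_i=0$ if it has no solo coalition. Then

$$v(Q)=\sum_i(M\lambda_i+\varphi_i).\tag{4}$$

## 6. NP-completeness of core existence

Membership in NP follows from Theorem 1: guess a structure, which has at most $nW$ coalitions, and run IsStable.

For hardness, we encode binary choices by the choice of an optimal structure, and we encode numbers by payoff shares. The shares can have arbitrarily high precision even though the game has bounded integer values.

### Step 1. Programs of inequalities

Take four registers $R=\{g_1,g_2,z_1,z_2\}$. A *rule* is a triple $(A,B,\gamma)$ with $A,B\subseteq R$ and $\gamma\in\{-1,0,1\}$. A *program* has steps $1,\dots,h$. Each step has two *modes*, and each mode is a set of rules with distinct pairs $(A,B)$.

A *solution* consists of modes $\sigma_1,\dots,\sigma_h\in\{1,2\}$ and vectors $y^0,\dots,y^h\in\mathbb R^R$ such that

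$$y^i(B)\ge y^{i-1}(A)+\gamma\tag{5}$$

for every rule of mode $\sigma_i$ of step $i$. Here $y(A)=\sum_{r\in A}y_r$.

We reduce from the NP-complete problem Partition [11]: given positive integers $a_1,\dots,a_m$ with sum $2\tau$, decide whether some of them sum to $\tau$.

**Lemma 6.** From a Partition instance one can construct a program in polynomial time with the following properties. For a no-instance, the program has no solution. For a yes-instance, it has a solution with all entries in $[-1,1]$.

*Proof.* We write a rule as an inequality, using a prime for the new value of a register. Define these sets of rules.

- **Start:** $g_1'\ge0$, $g_2'\ge0$ and $z_1'\ge0$.
- **Digit$(\gamma)$:** $g_l'\ge g_l$ for $l=1,2$, and $z_1'+z_2'\ge z_j+\gamma$ for $j=1,2$.
- **Add$(U)$**, for $U\subseteq\{1,2\}$: $g_l'\ge g_l+z_j$ for $l\in U$ and $j=1,2$; $g_l'\ge g_l$ for $l\notin U$; and $z_1'\ge0$.
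- **Test:** $0\ge g_1$ and $0\ge g_2$.

Let $b$ be least with $2^b>2\tau$. To *load* an integer, apply $b$ Digit steps with its binary digits, least significant first. For a negative integer, negate the digits of its absolute value. The program is:

1. Start, load $-\tau$, and Add$(\{1,2\})$.
2. For each input number, load it and then perform a step whose two modes are Add$(\{1\})$ and Add$(\{2\})$.
3. Test.

All steps other than the Add steps in part 2 have two identical modes.

Put $Z=\max(z_1,z_2)$. Start and Add force $Z'\ge0$, and Digit$(\gamma)$ forces $Z'\ge(Z+\gamma)/2$. Thus $Z\ge a/2^b$ after loading $a$.

Let $\Sigma_l$ be the sum of the numbers for which Add$(\{l\})$ is chosen. Just before Test, we have $g_l\ge(\Sigma_l-\tau)/2^b$. So a solution forces $\Sigma_1,\Sigma_2\le\tau$, and both sums must equal $\tau$.

Conversely, given a partition, choose the corresponding modes. Keep $z_1=z_2$, satisfy all rules with equality, and put $y^0=y^h=0$. All entries then lie in $[-1,1]$. ∎

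### Step 2. Two networks

The *path network* has agents $0,1,\dots,h+1$, ordered from left to right.

- For $0\le i\le h$, there are four *register contracts* $r^i$, $r\in R$, between $i$ and $i+1$.
- For $1\le i\le h$, there are also four *switch contracts* between $i$ and $i+1$. They form two pairs, $P_1^i$ and $P_2^i$.

Agent $0$ has one bundle, consisting of its register contracts. A bundle of agent $h+1$ consists of its register contracts and any union of its switch pairs, including the empty union. These bundles have value zero.

A bundle of agent $i\in\{1,\dots,h\}$ consists of any union of the switch pairs on its left, possibly empty, together with one of the following.

- **Normal bundle of mode $\sigma$:** all eight register contracts and both contracts of $P_\sigma^i$. The value is $0$.
- **Rule bundle of mode $\sigma$:** for a rule $(A,B,\gamma)$ of mode $\sigma$ of step $i$, all register contracts except $r^{i-1}$ ($r\in A$) and $r^i$ ($r\in B$), and exactly one contract of $P_\sigma^i$. Either contract may be used. The value is $\gamma$.

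The *subdivided network* is obtained by splitting every contract into two halves at a new agent, called its *broker*. A broker has two bundles, both of value zero: the empty set and the set of both halves. The original agents use their incident halves in place of the original contracts.

The subdivided network is a simple graph. The bags $\{i,i+1,\text{broker}\}$ show that its pathwidth, and hence its treewidth, is at most two.

Apply Section 5 to either network with $\Delta=\delta=16$ and $M=4W$. The resulting game has polynomial size, and all its weights and values are bounded by an absolute constant. We have not tried to minimize this constant. Let $n$ be the number of agents.

The pair $P_\sigma^i$ forms a cycle $C_\sigma^i$. This cycle has length two in the path network and length four in the subdivided network.

**Lemma 7.** Suppose that a full agent $i$ holds a rule bundle of mode $\sigma$ in a structure $Q$ of listed coalitions. Then there is an agent $\psi(i)\ne i$ that is not full and that is an endpoint of a contract of $C_\sigma^i$ present in $Q$. The map $\psi$ is injective.

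*Proof.* Agent $i$ holds exactly one of its two contracts on the cycle. Every bundle of any other agent on the cycle contains both or neither of that agent's cycle contracts.

Walk around the cycle from $i$, starting along the contract that it holds. By Lemma 5, each full agent reached also holds the next contract. If we met only full agents, then $i$ would hold both its cycle contracts. So we reach a non-full agent along a contract present in $Q$.

This agent is $i+1$ or a broker between $i$ and $i+1$. These sets of agents are disjoint for different $i$. ∎

For any modes $\sigma_1,\dots,\sigma_h$, there is a *normal structure*. It consists of all register contracts, all pairs $P_{\sigma_i}^i$, and the corresponding solo coalitions. In the subdivided network it uses both halves of these contracts. Every agent is full, and the value is $MnW$.

We describe shares by *transfers*. If a contract $e$ has left endpoint $i$ and right endpoint $j$, write their shares as

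$$Ms_i(e)+y(e)\qquad\text{and}\qquad Ms_j(e)-y(e).\tag{6}$$

A full agent $i$ holding $K$ then receives $MW+U_i(K)$, where

$$U_i(K)=f_i(K)+\sum_{e\in K\text{ to the right of }i}y(e)-\sum_{e\in K\text{ to the left of }i}y(e).$$

### Step 3. A stable outcome gives a solution

**Lemma 8.** If the path game has a nonempty refined core, or the subdivided game has a nonempty sensitive core, then the program has a solution.

*Proof.* Take a stable outcome and let $Q$ consist of its listed coalitions. By optimality, $v(Q)\ge MnW$.

Suppose that $\nu$ agents are not full in $Q$. By Lemma 7, at most $\nu$ full agents hold rule bundles. Equation (4) gives

$$v(Q)\le MnW-M\nu+2\nu.$$

Hence $\nu=0$, and no agent holds a rule bundle. The structure is therefore normal, with some modes $\sigma_i$. Define transfers by (6).

Suppose that agent $i$ holds $K$ and that $K'\subseteq K$ is another of its bundles. Acting alone, it can withdraw from $K\setminus K'$ and form the solo coalition for $K'$. It keeps its shares from $K'$ under the refined arbitrator. In the subdivided game it also keeps them under the sensitive arbitrator, because its contracts have distinct partners. Stability therefore gives

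$$U_i(K')\le U_i(K).\tag{7}$$

For an original contract $e$ used by the structure, let $y^-(e)$ be the transfer received by its left endpoint. Let $y^+(e)$ be the transfer paid by its right endpoint. In the path game these are equal. In the subdivided game, (7) applied to the broker gives $y^-(e)\le y^+(e)$.

Agent $i+1$ can drop the pair $P_{\sigma_i}^i$. By (7), $y^+(P_{\sigma_i}^i)\le0$. So some $e$ in this pair has $y^-(e)\le0$.

Take any rule $(A,B,\gamma)$ of mode $\sigma_i$ of step $i$. Apply (7) to the corresponding rule bundle of $i$ that omits $e$ and keeps the same left switch contracts. This gives

$$\gamma+\sum_{r\in A}y^+(r^{i-1})-\sum_{r\in B}y^-(r^i)-y^-(e)\le0.$$

Since $y^-\le y^+$ and $y^-(e)\le0$, the vectors defined by $y_r^i=y^-(r^i)$ satisfy (5). ∎

### Step 4. A solution gives a stable outcome

**Lemma 9.** If the program has a solution with entries in $[-1,1]$, then both games have a nonempty optimistic core.

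*Proof.* Let $\Pi$ be the normal structure for the modes of the solution. Set $y(r^i)=y_r^i$. Set the transfer of every switch contract, used or unused, to zero. In the subdivided game, give both halves of a contract the same transfer.

Formula (6) defines nonnegative shares for every contract coalition. Each solo coalition pays its owner. For any structure $Q$ of listed coalitions, let $\pi_i(Q)$ be the resulting payoff of $i$. In particular, our outcome has $p_i=\pi_i(\Pi)$.

Each share differs from $M$ times the agent's contribution by at most 1, and an agent is in at most $W$ coalitions. Hence

$$|\pi_i(Q)-M\lambda_i|\le W.\tag{8}$$

Consider any deviation by a set $S$. By Lemma 5(3), a changed mixed coalition pays zero. An unchanged one pays $S$ its old share. Let $Q$ consist of the new listed coalitions and the unchanged mixed coalitions. This is a structure, and the excess equals

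$$\sum_{i\in S}G_i,\qquad\text{where }G_i=\pi_i(Q)-\pi_i(\Pi).$$

Call $i\in S$ *exceptional* if it is full in $Q$ and holds a rule bundle of the mode other than $\sigma_i$. There are three cases for a member of $S$.

- **It is not full.** Then (8) gives $G_i\le2W-M=-2W$.
- **It is exceptional.** Then (8) gives $G_i\le2W$.
- **It is full and not exceptional.** If it holds a rule bundle, then $G_i=\gamma+y^{i-1}(A)-y^i(B)\le0$ by (5). Otherwise $G_i=0$, because switch transfers vanish and a broker's two transfers cancel.

For an exceptional agent $i$, Lemma 7 gives a non-full agent $\psi(i)$. This agent is an endpoint of a contract in $Q$ that belongs to the unused mode. That contract is not in $\Pi$, so it was formed by $S$. Therefore $\psi(i)\in S$.

Since $\psi$ is injective, $S$ has at least as many non-full members as exceptional ones. Thus $\sum_{i\in S}G_i\le0$. ∎

By Lemmas 6, 8 and 9, a yes-instance of Partition gives two games with nonempty optimistic cores. A no-instance gives a path game with empty refined core, and a game of treewidth at most two with empty sensitive core. The inclusions between the cores now give every hardness claim in Theorem 2. Together with Sections 3 and 4, this proves Theorem 2. ∎

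The same argument proves NP-hardness on paths for every arbitrator whose payments lie between the refined and optimistic payments. At treewidth two, it covers every arbitrator between the sensitive and optimistic ones.

## 7. Proof of Theorem 3

Suppose that a structure $\Pi_0$ consists of one-member coalitions. It has a unique division, and no deviating set has any mixed coalitions. A profitable deviation, together with the outsiders' old coalitions, would improve $\Pi_0$. So this outcome is stable if and only if $\Pi_0$ is optimal.

Each of the four problems can therefore decide whether such a $\Pi_0$ is optimal, using $S=N$ for ArbVal. It suffices to prove the lower bounds for this question.

We use two standard results [8, Chapter 14].

- Under ETH, deciding whether a graph $G$ has an independent set of size $q$ cannot be done in time $f(q)|G|^{o(q)}$.
- In *Grid Tiling*, each cell of an $m\times m$ grid has a set of allowed pairs in $[L]^2$. One must select an allowed pair in each cell so that vertical neighbours agree in the first coordinate and horizontal neighbours agree in the second. This problem is NP-hard and is W[1]-hard with parameter $m$. Under ETH, it has no $f(m)L^{o(m)}$ algorithm.

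### Parts (a)–(c)

We use a grid minor as in [12]. Take a Grid Tiling instance with $m\ge2$, and an $n$-vertex graph $\Gamma$ containing the $m\times m$ grid as a minor.

For each grid edge, choose one *connecting edge* between the corresponding branch sets. In each branch set, choose a minimal tree containing the endpoints of its connecting edges. These trees and connecting edges form a connected subgraph $H$ of maximum degree at most four.

Define a contract network on the vertices of $\Gamma$. Each tree edge carries one contract for each element of $[L]^2$. Each connecting edge carries one contract for each element of $[L]$.

Every agent has the empty bundle, of value zero. An agent in the tree of a cell also has a bundle of value 1 for each pair $(a,b)$ allowed in that cell. This bundle contains:

- contract $(a,b)$ on each incident tree edge;
- contract $a$ on each incident vertical connecting edge;
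- contract $b$ on each incident horizontal connecting edge.

Apply Section 5 with $\delta=4$, $\Delta=4L^2$ and $M=n+1$. Then $W=L^{O(1)}$. Let $\Pi_0$ consist of the solo coalitions for the empty bundles, so that $v(\Pi_0)=MnW$.

Unlisted coalitions add no value, so we consider only structures of listed coalitions. By (4), such a structure improves on $\Pi_0$ exactly when every agent is full and some agent holds a nonempty bundle. By Lemma 5 and connectivity, all agents of $H$ then hold nonempty bundles that agree along its edges. This gives a grid tiling. Conversely, a grid tiling gives such a structure. Thus $\Pi_0$ is not optimal if and only if the instance has a solution.

**(a)** Take $\Gamma$ to be the grid itself. It has treewidth $m$, and $W+|I|$ is polynomial in $m$ and $L$. The claimed running time would contradict the lower bound for Grid Tiling.

**(b)** By the excluded grid theorem [13], a class of unbounded treewidth contains graphs with arbitrarily large grid minors. Enumerate $\mathcal H$ until a graph with an $m\times m$ grid minor is found. The time taken and the size of this graph depend only on $m$. A polynomial algorithm for the resulting games would put Grid Tiling in FPT.

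**(c)** Start with the game in (a). Add a hub of weight $nW$, and make each contract coalition also require one unit from the hub. The hub's capacity is never a restriction, so the optimum is unchanged. Replace $\Gamma$ by the star centred at the hub. All listed coalitions are connected and have at most three members, and all weights are polynomially bounded. NP-hardness of Grid Tiling gives the claim.

### Part (d)

Take an Independent Set instance $(G,q)$ with $q=tW$ and $W\ge2$. If $t$ or $W$ is fixed, we can achieve this by adding a bounded number of isolated vertices and increasing $q$ accordingly. Create the following agents:

- $t$ hubs of weight $W$;
- an agent of weight 1 for each vertex and each edge of $G$;
- for each slot $r\in[q]$, an agent $o_r$ of weight 1 and an agent $w_r$ of weight 2, where $w_{q+1}$ means $w_1$.

Join every hub to every non-hub. This graph has treewidth at most $t$.

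Each $w_r$ can earn $2q-1$ alone by using both its units. Let $\Pi_0$ consist of these $q$ coalitions.

For each slot $r$ and vertex $u$ of $G$, list a coalition of value $2q$. It uses one unit from each of hub $\lceil r/W\rceil$, $o_r$, $w_r$, $w_{r+1}$, $u$, and all edges incident with $u$. No other coalitions are listed.

A structure uses each slot at most once, and its chosen vertices are distinct and independent. If it uses no slot, its value is at most $v(\Pi_0)$. If it uses a nonempty proper set $J$ of slots, then at least $|J|+1$ of the agents $w_r$ cannot work alone. Its gain over $\Pi_0$ is then at most

$$2q|J|-(2q-1)(|J|+1)=|J|-2q+1<0.$$

All $q$ slots can be used exactly when $G$ has an independent set of size $q$. In that case the value is $2q^2>v(\Pi_0)$.

Thus $\Pi_0$ is not optimal if and only if $(G,q)$ is a yes-instance. The reduction is polynomial and $q=tW$, which proves (d). ∎
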